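\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The equi-positivity criterion]{A short proof of the equi-positivity criterion for infinite convolutions in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang proved that an infinite convolution of admissible pairs in $\R^d$ is spectral if the inverse matrix products tend to zero and the rescaled tails have an equi-positive subsequence. We give a short proof in which the frequencies are corrected one at a time. It needs no assumption on the matrix products, and only a pointwise form of equi-positivity. Combining the same construction with an averaging argument, we also show that admissibility alone implies spectrality for diagonal matrices with digits in the standard box.
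\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of exponentials $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$. Such a set $\Lambda$ is a \emph{spectrum} of $\mu$. The subject began with Fuglede's conjecture \cite{F} that the spectral sets are the translational tiles, which Tao \cite{T} disproved in high dimensions. Jorgensen and Pedersen \cite{JP} found the first singular continuous spectral measure. Their example belongs to the following class.

Write $\delta_A$ for the uniform probability measure on a finite set $A$. Let $R$ be an expanding $d\times d$ integer matrix and let $B\subseteq\Z^d$ be finite and nonempty. The pair $(R,B)$ is \emph{admissible} if $\delta_{R^{-1}B}$ has a spectrum in $\Z^d$. For a sequence $\{(R_n,B_n)\}_{n\ge1}$ of admissible pairs, put $P_0=I$ and $P_n=R_n\cdots R_1$. The associated \emph{infinite convolution} is the weak limit
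\begin{equation}\label{mu}
 \mu=\delta_{P_1^{-1}B_1}*\delta_{P_2^{-1}B_2}*\cdots,
\end{equation}
provided that this limit exists as a probability measure.

Strichartz \cite{S} began the study of when $\mu$ is spectral. This is always so for a constant sequence, by a theorem of Dutkay, Haussermann and Lai \cite{DHL}, but it can fail in general (see \cite{AFL}). The known criteria involve the tail
\[
 \mu_{>n}=\delta_{P_{n+1}^{-1}B_{n+1}}*\delta_{P_{n+2}^{-1}B_{n+2}}*\cdots
\]
and its image $\nu_{>n}$ under $P_n$. For a probability measure $\nu$, set
\[
 \wh\nu(\xi)=\int e^{-2\pi i\xi\cdot y}\,d\nu(y),\qquad
 \kappa(\nu)=\inf_{x\in\R^d}\ \sup_{k\in\Z^d}|\wh\nu(x+k)|.
\]
The main result is the following.

\begin{theorem}\label{main}
Let $\{(R_n,B_n)\}$ be admissible pairs in $\R^d$ for which the measure $\mu$ in \eqref{mu} exists. If
$\limsup_{n\to\infty}\kappa(\nu_{>n})>0$,
then $\mu$ has a spectrum contained in $\Z^d$.
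\end{theorem}

\begin{remark}
This contains the main theorem of Li and Wang \cite[Theorem 1.1]{LW}. They assume that $\|P_n^{-1}\|\to0$ and that a subsequence $\{\nu_{>n_j}\}$ is \emph{equi-positive}. The latter means that, for some $\ep,\gamma>0$, every $j$ and every $x\in[0,1)^d$ admit $k\in\Z^d$, with $k=0$ when $x=0$, such that
\[
 |\wh\nu_{>n_j}(x+y+k)|\ge\ep\qquad\text{whenever }|y|<\gamma .
\]
Taking $y=0$ gives $\kappa(\nu_{>n_j})\ge\ep$.
\end{remark}

Equi-positivity originates in \cite{DHL}. An, Fu and Lai \cite{AFL} formulated it, in the pointwise form used here, for measures on $[0,1]$, and it was carried to noncompact supports and higher dimensions in \cite{LMW,LW,MZ}. The proofs in \cite{AFL,LW,MZ} group the factors into blocks and choose one integer correction for each frequency of a block. That correction has to work for all earlier frequencies at once, which is why a radius $\gamma$ and a contraction estimate are needed. Completeness is then obtained from the Jorgensen--Pedersen criterion and a domination argument \cite{LW,MZ}, or from a frame criterion that requires a no-overlap property \cite{AFL}.

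The simplification is to correct each frequency separately and to leave the old frequencies where they are. They need no correction because $\wh\mu_{>n}\to1$ pointwise. The blocks, the radius and all perturbation estimates then disappear, and completeness follows from Parseval's identity on the space of digits.

The other ingredients have precedents. Nested finite spectra with a lower bound on the tails go back to Strichartz \cite{S}. Spectra built by independent choices on different branches appear for Cantor measures in \cite{DHS}. Completeness is deduced from a lower frame bound on step functions in \cite{DHL,LaiW}, and Wang and Tang \cite[proof of Theorem 1.3(ii)]{WT} run that argument on the digit space for a particular self-affine measure. We use it in their form.

The second criterion of Li and Wang \cite[Theorem 1.2]{LW} follows in a few lines, again without the assumption $\|P_n^{-1}\|\to0$. It concerns the \emph{integral periodic zero set}
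\[
 \mathcal Z(\nu)=\{x\in\R^d:\wh\nu(x+k)=0\text{ for every }k\in\Z^d\}.
\]

\begin{theorem}\label{zero}
Let $\{(R_n,B_n)\}$ be admissible pairs in $\R^d$ for which $\mu$ exists. If $\{\nu_{>n}\}$ has a weak subsequential limit $\nu$ with $\mathcal Z(\nu)=\emptyset$, then $\mu$ has a spectrum contained in $\Z^d$.
\end{theorem}

Treating the frequencies separately has a further benefit. Let $\mathcal D_d$ be the class of pairs $(R,B)$ with $R=\mathrm{diag}(m_1,\dots,m_d)$, integers $m_i\ge2$, and $\emptyset\ne B\subseteq\prod_i\{0,\dots,m_i-1\}$. For a sequence in $\mathcal D_d$, the measures $\mu$ and $\nu_{>n}$ exist and are supported in $[0,1]^d$.

\begin{theorem}\label{box}
The infinite convolution of any sequence of admissible pairs in $\mathcal D_d$ has a spectrum contained in $\Z^d$.
\end{theorem}

\begin{remark}
In \cite[Theorems 1.5 and 1.6]{LW} this is proved when $\sup_n\|R_n\|<\infty$, or when a pair with all $m_i\ge d+1$ recurs infinitely often. For $d=1$ it is proved in \cite{AFL} except when $\#B_n\to\infty$ and $\nu_{>n}\to\frac12(\delta_0+\delta_1)$, a case left open there. To our knowledge, the general statement is new.
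\end{remark}

A simple example shows that the hypothesis of Theorem \ref{main} does not force $\|P_n^{-1}\|\to0$.

\begin{example}
Let $U_0=I$ and, for $n\ge1$, let
\[
 U_n=\begin{pmatrix}1&4^n\\0&1\end{pmatrix},\qquad R_n=2U_nU_{n-1}^{-1},\qquad B_n=U_n\{0,1\}^2 .
\]
These pairs are admissible, and $\mu$ is Lebesgue measure on $[0,1]^2$. Since $\nu_{>n}$ is the image of $\mu$ under the unimodular matrix $U_n$, we have $\kappa(\nu_{>n})=\kappa(\mu)\ge4/\pi^2$. However, $\|P_n^{-1}\|\ge2^n$.
\end{example}

Section \ref{s2} contains the whole proof of Theorem \ref{main}, and Section \ref{s3} deduces Theorem \ref{zero}. The last two sections serve only Theorem \ref{box}: Section \ref{s4} gives an averaging estimate, and Section \ref{s5} applies it.

\section{Spectrality of infinite convolutions}\label{s2}

Give $\Omega=\prod_{n\ge1}B_n$ the product of the uniform measures, and let $b_1,b_2,\dots$ be the coordinates. Put
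\[
 S_n=P_1^{-1}b_1+\dots+P_n^{-1}b_n,\qquad S_0=0 .
\]
L\'evy's equivalence theorem states that a series of independent random variables which converges in distribution converges almost surely \cite[Theorem 9.7.1]{D}. Applied to each coordinate, it shows that $S_n$ converges almost surely to a random vector $S$ with law $\mu$. The remainder $S-S_n$ has law $\mu_{>n}$, is independent of $b_1,\dots,b_n$, and tends to $0$ almost surely. Hence
\begin{equation}\label{tail}
 \lim_{n\to\infty}\wh\mu_{>n}(\xi)=1\qquad(\xi\in\R^d).
\end{equation}

Let $V_n\subseteq L^2(\Omega)$ be the finite-dimensional space of functions of $b_1,\dots,b_n$. These spaces increase, and their union is dense. By independence,
\begin{equation}\label{factor}
 \langle f,e_\lambda(S)\rangle=\wh\mu_{>n}(\lambda)\,\langle f,e_\lambda(S_n)\rangle\qquad(f\in V_n).
\end{equation}

\begin{definition}
A set $\Lambda\subseteq\Z^d$ is an \emph{$n$-spectrum} if the functions $e_\lambda(S_n)$, $\lambda\in\Lambda$, form an orthonormal basis of $V_n$. In particular, $\{0\}$ is a $0$-spectrum.
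\end{definition}

The next lemma is a standard consequence of admissibility.

\begin{lemma}\label{finite}
Let $\Lambda$ be an $n$-spectrum.

{\rm(i)} If each element of $\Lambda$ is moved by its own vector of $P_n^\T\Z^d$, the result is an $n$-spectrum.

{\rm(ii)} For every $m>n$, some $m$-spectrum contains $\Lambda$.
\end{lemma}

\begin{proof}
(i) Since $P_nS_n\in\Z^d$, the functions $e_\lambda(S_n)$ do not change.

(ii) It suffices to take $m=n+1$. Let $L\subseteq\Z^d$ be a spectrum of $\delta_{R_m^{-1}B_m}$, translated so that $0\in L$. For $\lambda\in\Lambda$ and $\ell\in L$,
\[
 e_{\lambda+P_n^\T\ell}(S_m)=e_\lambda(S_n)\cdot\big[e_\lambda(P_m^{-1}b_m)\,e_\ell(R_m^{-1}b_m)\big].
\]
For fixed $\lambda$, the bracket runs through an orthonormal basis of the functions of $b_m$, because its first factor has modulus one. Thus $\Lambda+P_n^\T L$ is an $m$-spectrum, and it contains $\Lambda$.
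\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\ep<1$ such that $\kappa(\nu_{>n})>\ep$ for infinitely many $n$. Starting from $n_0=0$ and $\Lambda_0=\{0\}$, we construct integers $n_j>n_{j-1}$ and $n_j$-spectra $\Lambda_j\supseteq\Lambda_{j-1}$ such that, for $j\ge1$,
\begin{equation}\label{good}
 |\wh\mu_{>n_j}(\lambda)|>\ep\qquad(\lambda\in\Lambda_j).
\end{equation}
As $\Lambda_{j-1}$ is finite, \eqref{tail} lets us choose $n=n_j>n_{j-1}$ with $\kappa(\nu_{>n})>\ep$ so that \eqref{good} already holds on $\Lambda_{j-1}$. Enlarge $\Lambda_{j-1}$ to an $n$-spectrum by Lemma \ref{finite}(ii). For each added $\lambda$, the definition of $\kappa$ gives $k\in\Z^d$ with
\[
 |\wh\mu_{>n}(\lambda+P_n^\T k)|=|\wh\nu_{>n}((P_n^\T)^{-1}\lambda+k)|>\ep .
\]
Replace $\lambda$ by $\lambda+P_n^\T k$. By Lemma \ref{finite}(i), the resulting set $\Lambda_j$ is as required.

Let $\Lambda=\bigcup_j\Lambda_j$. For $f\in V_{n_j}$, \eqref{factor}, \eqref{good} and Parseval's identity give
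\begin{equation}\label{lower}
 \sum_{\lambda\in\Lambda}|\langle f,e_\lambda(S)\rangle|^2
 \ge\ep^2\sum_{\lambda\in\Lambda_j}|\langle f,e_\lambda(S_{n_j})\rangle|^2=\ep^2\|f\|^2 .
\end{equation}

Any two distinct $\lambda,\lambda'\in\Lambda$ lie in a common $n$-spectrum, so by independence
\[
 \langle e_\lambda(S),e_{\lambda'}(S)\rangle
 =\wh\mu_{>n}(\lambda'-\lambda)\,\langle e_\lambda(S_n),e_{\lambda'}(S_n)\rangle=0 .
\]
The functions $e_\lambda(S)$, $\lambda\in\Lambda$, are therefore orthonormal. Let $\Pi$ be the orthogonal projection onto their closed span. By \eqref{lower}, $\|\Pi f\|\ge\ep\|f\|$ on a dense subspace of $L^2(\Omega)$, and hence everywhere. So these functions are complete in $L^2(\Omega)$. Since $g\mapsto g(S)$ is an isometry of $L^2(\mu)$ into $L^2(\Omega)$, the set $\Lambda$ is a spectrum of $\mu$.
\end{proof}

\section{Integral periodic zero set}\label{s3}

\begin{proof}[Proof of Theorem \ref{zero}]
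Let $\nu_{>n_j}\to\nu$ weakly. By Theorem \ref{main}, we need only exclude $\kappa(\nu_{>n_j})\to0$. In that case there are $x_j\in[0,1]^d$ with $\sup_k|\wh\nu_{>n_j}(x_j+k)|\to0$, and after passing to a subsequence we have $x_j\to x$. Weak convergence implies locally uniform convergence of the Fourier transforms. Hence $\wh\nu(x+k)=0$ for every $k\in\Z^d$, contrary to $\mathcal Z(\nu)=\emptyset$.
\end{proof}

\section{An averaging estimate}\label{s4}

In this section the pairs $(R_n,B_n)$ are admissible and belong to $\mathcal D_d$. The following estimate replaces equi-positivity. It uses a whole finite spectrum in place of the single integer $k$.

\begin{theorem}\label{key}
Put $c=(3d)^{-d}/8$. For each $x\in\R^d$ there are $r\ge1$ and an $r$-spectrum $\Gamma$ such that
\[
 \sum_{\gamma\in\Gamma}|\wh\mu(x+\gamma)|^2\ge c .
\]
\end{theorem}

For a given $r$, write $P_r=\mathrm{diag}(N_1,\dots,N_d)$, and let $A\subseteq\prod_i\{0,\dots,N_i-1\}$ be the set of values of $P_rS_r$. The $i$th coordinate of $P_rS_r$ is a mixed-radix expansion whose digits, starting from the most significant, are the $i$th coordinates of $b_1,\dots,b_r$. Thus $P_rS_r$ is uniformly distributed on $A$, and $M:=\#A=\dim V_r$. We first show that a fixed difference seldom arises by wrapping around the box.

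\begin{lemma}\label{wrap}
For $h\in\Z^d$, let
\[
 w_r(h)=\frac1M\,\#\{(a,a')\in A^2:\ a-a'-h\in P_r\Z^d\setminus\{0\}\}.
\]
Then $w_r(h)\le1$, and $w_r(h)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The elements of $A$ are distinct modulo $P_r\Z^d$, so either member of a counted pair determines the other. This gives $w_r(h)\le1$.

Fix an integer $s\ge0$ with $|h|_\infty\le2^s$, and let $r>s$. Each counted pair has a coordinate $i$ with $|a_i-a_i'|\ge N_i-2^s$. One of $a_i,a_i'$ is then at least $N_i-2^s$, and the other is less than $2^s$. All radices are at least $2$, so the first $r-s$ digits are all maximal in the former and all zero in the latter.

Let $p_i$ and $q_i$ be the proportions of $A$ having these two properties. A digit cannot be both maximal and zero, so its two probabilities have product at most $1/4$. By independence, $p_iq_i\le4^{s-r}$. Therefore
\[
 w_r(h)\le2\sum_{i=1}^d\min(p_i,q_i)\le2d\,2^{s-r}.\qedhere
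\]
\end{proof}

We now average over the translates of one $r$-spectrum. The average is bounded below by Wiener's classical device of testing against a function with nonnegative Fourier coefficients.

\begin{proof}[Proof of Theorem \ref{key}]
Put $\eta=1/(3d)$ and $Q=[-\frac12,\frac12)^d$. Let $\varphi$ be the $\Z^d$-periodic function equal to $\prod_i\max(0,1-|\theta_i|/\eta)$ on $Q$. Its Fourier coefficients
\[
 t_h=\prod_{i=1}^d\eta\Big(\frac{\sin\pi\eta h_i}{\pi\eta h_i}\Big)^2\qquad(h\in\Z^d)
\]
are nonnegative and summable, and $t_0=\eta^d$. If $|\theta|_\infty\le\eta$ and $y\in[0,1]^d$, then $|2\pi\sum_i\theta_i(y_i-\frac12)|\le\pi/3$. As $\nu_{>r}$ is supported in $[0,1]^d$, it follows that $|\wh\nu_{>r}(\theta)|\ge1/2$ for such $\theta$. Hence
\begin{equation}\label{tent}
 |\wh\nu_{>r}(\theta)|^2\ge\varphi(\theta)/4\qquad(\theta\in Q).
\end{equation}

Write $\theta_k=P_r^{-1}(x+k)$. The set $F=\{k\in\Z^d:\theta_k\in Q\}$ is a complete residue system modulo $P_r\Z^d$. Take any $r$-spectrum $\Gamma$; its $M$ elements are distinct modulo $P_r\Z^d$. For $u\in F$, let $\Gamma_u\subseteq F$ be the reduction of $\Gamma+u$. Multiplication by $e_u(S_r)$ is unitary on $V_r$, so $\Gamma_u$ is an $r$-spectrum by Lemma \ref{finite}(i). Each $k\in F$ lies in $\Gamma_u$ for exactly $M$ values of $u$. Using $\wh\mu(x+k)=\wh\delta_A(\theta_k)\,\wh\nu_{>r}(\theta_k)$ and \eqref{tent}, we get
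\begin{align*}
 \frac1{\#F}\sum_{u\in F}\sum_{\gamma\in\Gamma_u}|\wh\mu(x+\gamma)|^2
 &\ge\frac{M}{4\#F}\sum_{k\in F}|\wh\delta_A(\theta_k)|^2\varphi(\theta_k)\\
 &=\frac1{4M}\sum_{h\in\Z^d}t_h\sum_{a,a'\in A}\ \frac1{\#F}\sum_{k\in F}e^{2\pi i(h-a+a')\cdot\theta_k}.
\end{align*}
The inner average vanishes unless $a-a'-h\in P_r\Z^d$. It equals $1$ if $a-a'=h$, and it always has modulus at most $1$. Among the terms with $a-a'=h$, keep only those with $h=0$. The last expression is then seen to be at least
\[
 \frac14\Big(t_0-\sum_{h\in\Z^d}t_h\,w_r(h)\Big).
\]
By Lemma \ref{wrap} and dominated convergence, this tends to $t_0/4=2c$. For large $r$, one of the sets $\Gamma_u$ therefore has the required property.
\end{proof}

\section{Proof of Theorem \ref{box}}\label{s5}

We repeat the construction of Section \ref{s2}, now attaching a finite spectrum to each frequency. Start with $\Lambda_0=\{0\}$, and suppose that $\Lambda_{j-1}$ is an $m$-spectrum. By \eqref{tail}, choose $n=n_j>m$ with $|\wh\mu_{>n}|^2\ge c$ on $\Lambda_{j-1}$. Enlarge $\Lambda_{j-1}$ to an $n$-spectrum $\Lambda'$.

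The shifted sequence $\{(R_{n+i},B_{n+i})\}_{i\ge1}$ has infinite convolution $\nu_{>n}$. For each $\lambda\in\Lambda'$, choose an $r_\lambda$-spectrum $\Gamma_\lambda$ of the shifted sequence with
\begin{equation}\label{energy}
 \sum_{\gamma\in\Gamma_\lambda}|\wh\nu_{>n}((P_n^\T)^{-1}\lambda+\gamma)|^2\ge c .
\end{equation}
For $\lambda\in\Lambda_{j-1}$ take $r_\lambda=0$ and $\Gamma_\lambda=\{0\}$; for the other $\lambda$ use Theorem \ref{key}. By Lemma \ref{finite}(ii), we may enlarge these sets to $r$-spectra with a common $r$, which preserves \eqref{energy}. Put
\[
 \Lambda_j=\bigcup_{\lambda\in\Lambda'}(\lambda+P_n^\T\Gamma_\lambda)\supseteq\Lambda_{j-1}.
\]
With $Y=S_{n+r}-S_n$, we have
\[
 e_{\lambda+P_n^\T\gamma}(S_{n+r})=e_\lambda(S_n)\cdot\big[e_\lambda(Y)\,e_\gamma(P_nY)\big].
\]
For fixed $\lambda$, the bracket runs through an orthonormal basis of the functions of $b_{n+1},\dots,b_{n+r}$. So $\Lambda_j$ is an $(n+r)$-spectrum. For $f\in V_n$, \eqref{factor} and \eqref{energy} give
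\[
 \sum_{\lambda\in\Lambda_j}|\langle f,e_\lambda(S)\rangle|^2
 =\sum_{\lambda\in\Lambda'}|\langle f,e_\lambda(S_n)\rangle|^2
  \sum_{\gamma\in\Gamma_\lambda}|\wh\nu_{>n}((P_n^\T)^{-1}\lambda+\gamma)|^2
 \ge c\|f\|^2 .
\]
Thus $\Lambda=\bigcup_j\Lambda_j$ satisfies the lower bound \eqref{lower}, with $\ep^2=c$, on the dense subspace $\bigcup_jV_{n_j}$. The last paragraph of the proof of Theorem \ref{main} now shows that $\Lambda$ is a spectrum of $\mu$. \qed

\end{document}
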